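\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Out}{Out}

\title[Profinite completions determine only portraits]
{The profinite completions of critically periodic maps determine only the portraits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the lifting of mapping classes through a Thurston map in finite
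quotients of the mapping class group. We prove that, apart from one family with
four postcritical points, two maps whose critical points are all periodic have
isomorphic profinite bisets if and only if they have the same portrait. The same
holds for all postcritically finite quadratic polynomials. We also show that no
finite quotient of the mapping class group solves the twisted rabbit problem.
\end{abstract}

\tableofcontents

\section{Introduction}

Apart from the flexible Latt\`es maps, a postcritically finite rational map is
determined up to conjugacy by its topology (\cite{DH}). This topology is encoded
by a pair of homomorphisms between free groups, or equivalently by a biset
(\cite{Kam}, \cite{Nek}). The absolute Galois group of $\Q$ permutes such maps.
It changes the biset but preserves its profinite completion, so one would like
to know what that completion remembers. It certainly remembers the
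\emph{portrait}, that is, the dynamics and the local degrees on the postcritical
set. In this article, we show that for maps with periodic critical points it
remembers nothing else, in the sense of Theorem \ref{main}.

The question underlies two open problems. One is to find invariants that
separate the Galois orbits of maps with a given portrait; this search was begun
by Pilgrim (\cite{Pil}) and continued in \cite{Pak} and \cite{CGNPP}. The other
is the conjectured irreducibility of the Gleason polynomials, which says that
all the polynomials $z^2+c$ whose critical point has a given period are Galois
conjugate (see \cite{Buf}). Any difference between the profinite bisets of two
of them would refute that conjecture.

Earlier results concern a coarser invariant, the profinite geometric iterated
monodromy group. Pink proved that for quadratic polynomials this group depends
only on the portrait (\cite{Pin}). Adams--Hyde treated unicritical polynomials
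(\cite{AH}), and Hlushchanka--Lukina--Wardell treated a class of cubic
polynomials (\cite{HLW}). We treat the whole profinite biset, and we allow
rational maps, and even obstructed maps, of any degree. Two maps with isomorphic
profinite bisets are said to be \emph{profinitely conjugate}. Precise
definitions are given in Section \ref{sPre}. The word \emph{balanced} below
refers to a special family of portraits with exactly four postcritical points,
which contains no polynomial portrait.

\begin{thm}\label{main}
Let $f$ and $g$ be Thurston maps. Suppose either that both are critically
periodic and their portraits are not balanced, or that both are postcritically
finite quadratic polynomials. Then $f$ and $g$ are profinitely conjugate if and
only if their portraits are isomorphic.
\end{thm}

We deduce this from a stronger statement about the pure mapping class group
$\Gamma$ of the sphere marked at the postcritical set.

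\begin{thm}\label{dense}
Let $f$ and $g$ be Thurston maps with the same postcritical set and the same
portrait. Suppose that the portrait is critically periodic and not balanced, or
is quadratic of a type other than $(1,2)$, $(2,1)$, $(2,2)$. Then the set
\[
\{\tau\in\Gamma \mid \tau\circ f \text{ is Thurston equivalent to } g\}
\]
meets every coset of every subgroup of finite index in $\Gamma$.
\end{thm}

For instance, every such coset contains twists of the rabbit polynomial that
give the rabbit, the corabbit, and the airplane. Some exceptions are necessary:
Bartholdi and Nekrashevych showed that for $z^2+i$, which has type $(1,2)$, a
quotient of $\Gamma$ of order $100$ decides whether a twist gives $z^2+i$,
$z^2-i$, or an obstructed map (\cite{BN}).

\begin{cor}\label{cor}
\begin{enumerate}
\item For the maps in Theorem \ref{main}, the profinite geometric iterated
monodromy group, with its action on the tree of preimages, depends only on the
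portrait.
\item There are profinitely conjugate polynomials that are not Galois
conjugate, even up to affine conjugacy.
\item There is a rational map that is profinitely conjugate to a Thurston map
equivalent to no rational map.
\end{enumerate}
\end{cor}

The idea of the proof is to solve the conjugacy problem in every finite quotient
of $\Gamma$ and then to pass to the inverse limit. In Section \ref{sAlg}, we
show that an obstruction in a finite quotient would give a proper normal
subgroup that is stable under lifting. This needs the fact that every mapping
class is a lift, which we derive from the reality of rational functions with
real critical points. In Section \ref{sTop}, we lift Dehn twists and show that
there is no such subgroup. In Section \ref{sPrf}, we prove the theorems.

Throughout, $S$ is the oriented $2$-sphere, $\PP$ is the Riemann sphere, and all
homeomorphisms preserve orientation.

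\section{Preliminaries}\label{sPre}

We fix the definitions and then describe some related work. Basic references are
\cite{Nek} for Thurston maps and bisets, and \cite{RZ} for profinite groups.

\medskip
A \emph{Thurston map} is an orientation-preserving branched covering
$f\colon S\to S$ of degree $d\geq2$ whose postcritical set $P$, the union of the
forward orbits of the critical values, is finite. We always assume $|P|\geq3$,
which excludes only the maps equivalent to $z^{\pm d}$. The \emph{portrait} of
$f$ consists of the degree $d$, the map $\theta=f|_P\colon P\to P$, and the local
degrees $d_x$ of $f$ at the points $x\in P$.

We call $f$ \emph{critically periodic} if every critical point is periodic. Then
$P$ is the union of the critical cycles, $\theta$ is a permutation, and
$\sum_{x\in P}(d_x-1)=2d-2$. Let $\mu_x$ be the average of $d_y-1$ over the
points $y$ in the cycle of $x$. We have
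\begin{equation}\label{mu}
\mu_x>0,\qquad \sum_{x\in P}\mu_x=2d-2 .
\end{equation}
The portrait is \emph{balanced} if $|P|=4$ and the four numbers $\mu_x$ are of
the form $a,a,b,b$, where $a=b$ is allowed. For a polynomial we have
$\mu_\infty=d-1$, and when $|P|=4$ the other three numbers are smaller. Hence a
polynomial portrait is never balanced.

A \emph{quadratic portrait of type $(k,m)$} is the portrait of a quadratic
polynomial whose finite critical value has preperiod $k\geq1$ and eventual
period $m\geq 1$. We put $n=k+m$ and write $P=\{1,\dots,n,\infty\}$, where $1$
is the finite critical value, $\theta(x)=x+1$ for $x<n$, and $\theta(n)=k+1$.
Every postcritically finite quadratic polynomial is either critically periodic
or of some type $(k,m)$.

\medskip
Let $\Homeo(S,P)$ be the group of homeomorphisms that fix $P$ pointwise, and let
$\Gamma$ be its group of isotopy classes. Two Thurston maps $f,g$ with
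postcritical set $P$ are \emph{Thurston equivalent}, written $f\sim g$, if
$u\circ f=g\circ u'$ for two isotopic elements $u,u'$ of $\Homeo(S,P)$. The
equivalence class of $\tau\circ f$ depends only on the class of $\tau$ in
$\Gamma$.

For distinct $x,y\in P$, let $T_{xy}$ denote the Dehn twist along the boundary
of a disc that meets $P$ exactly in $\{x,y\}$. It is well defined up to
conjugacy in $\Gamma$. For any $x_\infty\in P$, the group $\Gamma$ is the pure
braid group on $P-\{x_\infty\}$ modulo the full twist. So it is generated by
twists $T_{xy}$, one for each pair in $P-\{x_\infty\}$, whose product in a
suitable order is trivial (\cite[Chapter 9]{FM}). It follows that:
\begin{quote}
$(\ast)$ a normal subgroup of $\Gamma$ that contains $T_{xy}$ for all pairs in
$P-\{x_\infty\}$, with at most one exception, is equal to $\Gamma$.
\end{quote}

\medskip
Put $U=S-P$ and $U'_f=f^{-1}(U)\subset U$. Let $\Pi_f$ and $\Pi'_f$ be the
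profinite completions of $\pi_1(U)$ and $\pi_1(U'_f)$. The inclusion $i$ and the
covering $f$ induce homomorphisms
\[
i_*,\ f_*\colon \Pi'_f\longrightarrow\Pi_f,
\]
defined up to inner automorphisms. This pair is one way to present the profinite
biset of $f$. An \emph{inertia subgroup} at a puncture is a conjugate of the
closed subgroup generated by a small loop around it. We say that $f$ and $g$ are
\emph{profinitely conjugate} if there are isomorphisms
$\Phi\colon\Pi_f\to\Pi_g$ and $\Phi'\colon\Pi'_f\to\Pi'_g$ such that $\Phi$
carries inertia subgroups onto inertia subgroups and
\begin{equation}\label{conj}
\Phi\circ i_*=i_*\circ\Phi',\qquad \Phi\circ f_*=g_*\circ\Phi'
\end{equation}
hold, each up to an inner automorphism of $\Pi_g$. For a rational map these
groups are \'etale fundamental groups. Therefore Galois conjugate rational maps
are profinitely conjugate.

The \emph{profinite geometric iterated monodromy group} of $f$ is the image of
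$\Pi_f$ in the automorphism group of the tree of iterated preimages of a point
of $U$.

\medskip
The discrete biset is a complete invariant of Thurston equivalence (\cite{Kam},
\cite{Nek}). Bartholdi--Nekrashevych solved the twisted rabbit problem by
iterating the operation of lifting mapping classes (\cite{BN}), and
Bartholdi--Dudko developed this into a general theory (\cite{BD}). Koch
described the same operation as a correspondence on the moduli space, given by a
Hurwitz space (\cite{Koc}). We use both points of view.

The situation for homeomorphisms is quite different from Theorem \ref{main}. By
a theorem of Xu, lattices in $\mathrm{PSL}(2,\C)$, and in particular the groups
of pseudo-Anosov mapping tori, are distinguished from each other by their
profinite completions (\cite{Xu}).

\section{Algebraic lemmas}\label{sAlg}

We first state three known results on rational functions.

\begin{prop}[Liu--Osserman, \cite{LO}]\label{pLO}
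Let $e_1,\dots,e_r\geq2$ satisfy $\sum_j(e_j-1)=2d-2$. Consider the genus zero
covers of $\PP$ of degree $d$ with $r$ ordered branch points, having exactly one
ramification point over the $j$-th branch point, of index $e_j$. The Hurwitz
space of these covers is connected.
\end{prop}

\begin{prop}[Eremenko--Gabrielov, \cite{EG}]\label{pEG}
If all the critical points of a rational function $\phi$ lie on
$\mathbb{R}\cup\{\infty\}$, then $A\circ\phi$ has real coefficients for some
M\"obius transformation $A$.
\end{prop}

\begin{prop}[Song--Xu, \cite{SX}]\label{pSX}
Let $\mathbf a=(a_1,\dots,a_p)$ and $\mathbf b=(b_1,\dots,b_q)$ be partitions of
$\delta$, and let $m_1,\dots,m_l$ be positive integers with sum $p+q-2>0$. There
is a rational function of degree $\delta$ with branch data $\mathbf a$,
$\mathbf b$, $(m_1+1,1,\dots,1)$, \dots, $(m_l+1,1,\dots,1)$ if and only if
\[
\max_j m_j<\delta/\gcd(a_1,\dots,a_p,b_1,\dots,b_q).
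\]
\end{prop}

We need two special cases of the last proposition.

\begin{lem}\label{exist}
\begin{enumerate}
\item Let $1\leq e_j\leq\delta$ be finitely many integers with
$\sum_j(e_j-1)=2\delta-2$. There are a rational function of degree $\delta$ and
points $z_j$ with distinct images at which it has local degrees $e_j$.
\item Take a critically periodic portrait and distinct $x,y\in P$ with
$d_x+d_y\leq d$. There are a rational function $\phi$ of degree $d$ and distinct
points $z_v$ $(v\in P)$ at which it has local degrees $d_v$, such that
$\phi(z_x)=\phi(z_y)$ is the only coincidence among the values $\phi(z_v)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Points of local degree $1$ can be added in general position, so we may
assume that every $e_j$ is at least $2$. If $\delta=1$ or there are only two
$e_j$, then $z^\delta$ will do. Otherwise put $\mathbf a=(e_1,1,\dots,1)$ and
$\mathbf b=(e_2,1,\dots,1)$. Since $e_1$ and $e_2$ are not both equal to
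$\delta$, the greatest common divisor is $1$, and Proposition \ref{pSX} applies.

(2) Suppose first that one of the two local degrees, say $d_x$, is $1$. Apply
(1) to the points of $P-\{x\}$. As $d_y<d$, the fibre through $z_y$ contains
another point. It is not critical, and we take it as $z_x$.

Now suppose $d_x,d_y\geq2$. The numbers $d_v-1$ with $v\neq x,y$ have sum
$2d-d_x-d_y\geq d$, so at least two of them are positive. Choose such a $v$, and
put $\mathbf a=(d_x,d_y,1,\dots,1)$ and $\mathbf b=(d_v,1,\dots,1)$. If a part
equal to $1$ occurs, then the condition of Proposition \ref{pSX} holds as
before. If not, then $\mathbf a=(d_x,d_y)$ and $\mathbf b=(d)$. In this case
$p+q-2=1$ and $d/\gcd(d_x,d_y)\geq2$, so the condition holds again. Finally we
add the non-critical points in general position.
\end{proof}

The next lemma is a variant of the count of twisted conjugacy classes by
irreducible representations (cf.\ \cite{FH}).

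\begin{lem}\label{finite}
Let $Q$ be a finite group and let $H\subset Q\times Q$ be a subgroup that
projects onto the second factor. Suppose that $Q$ itself is the only normal
subgroup $K$ of $Q$ such that
\[
a\in K\iff b\in K\qquad\text{for all }(a,b)\in H .
\]
Then every element of $Q$ is of the form $ba^{-1}$ with $(a,b)\in H$.
\end{lem}

\begin{proof}
Let $H$ act on $Q$ by $(a,b)\cdot z=bza^{-1}$. We must show that there is only
one orbit. The number of orbits is $\dim\C[Q]^H$. The decomposition
$\C[Q]=\bigoplus_V\mathrm{End}(V)$ over the irreducible representations $V$ of
$Q$ gives
\[
\dim\C[Q]^H=\sum_V\dim\Hom_H(V_1,V_2),
\]
where $V_j$ denotes $V$ with $H$ acting through the $j$-th projection. The
representation $V_2$ is irreducible and has the same dimension as $V_1$. So a
non-zero $H$-map $V_1\to V_2$ is an isomorphism. If such a map exists, then the
kernel of $V$ has the property required of $K$, and hence $V$ is trivial.
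Therefore the sum is $1$.
\end{proof}

From now until the end of Section \ref{sTop}, we fix a portrait on $P$ that is
either critically periodic or quadratic of type $(k,m)$. Choose three points
$x_0,x_1,x_\infty$ of $P$, with $x_\infty=\infty$ in the second case. Let $\M$
be the space of injections $p\colon P\to\PP$ that send these points to
$0,1,\infty$. It is the complement in $\C^{|P|-3}$ of the hyperplanes
$p(x)=p(y)$, and its fundamental group is $\Gamma$.

Let $\W$ be the variety of triples $(p,q,\phi)$, where $p,q\in\M$ and $\phi$ is
a rational function of degree $d$ such that $\phi\circ p=q\circ\theta$, the
local degree at $p(x)$ is $d_x$ for every $x$, and all the critical values lie
in $q(P)$. By the Riemann existence theorem, $(p,q,\phi)\mapsto q$ is a finite
covering of $\M$ (see \cite{Koc}). Thus $\W$ is smooth of dimension $|P|-3$. We
are interested in the other projection
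\[
\beta\colon\W\to\M,\qquad (p,q,\phi)\mapsto p .
\]
For polynomials the following lemma is contained in Koch's work \cite{Koc}. The
absence of ramification that we prove in Step 2 is also a consequence of the
finer results of Speyer \cite{Spe}.

\begin{lem}\label{hurwitz}
The space $\W$ is connected, and $\beta_*\colon\pi_1(\W)\to\pi_1(\M)$ is
surjective.
\end{lem}

\begin{proof}
\textbf{Case 1.} Suppose that the portrait is quadratic of type $(k,m)$. Since
$\phi(p(k))=\phi(p(n))$, the finite critical point of $\phi$ is
$c=(p(k)+p(n))/2$. The finite critical value must be $q(1)$, because every other
finite point of $q(P)$ has a non-critical preimage. So $p$ determines $\phi$ and
$q$. Conversely, $p$ lies in the image of $\beta$ if and only if $0$ and the
numbers $(p(x)-c)^2$ with $x<n$ are distinct. Thus $\beta$ identifies $\W$ with
a non-empty Zariski open subset of $\M$, and both assertions follow.

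\smallskip
\textbf{Case 2.} Suppose that the portrait is critically periodic. We proceed in
three steps.

\emph{Step 1.} By Proposition \ref{pLO}, the space of rational functions with
labelled critical points of the given local degrees and with distinct critical
values is connected. The non-critical points of $P$ may then be placed anywhere
outside a hypersurface, so the space remains connected when they are added. The
space $\W$ is its image under normalization by M\"obius transformations. Hence
$\W$ is connected, and therefore irreducible.

The point $p$ determines, up to a scalar, the Wronskian of the pencil spanned by
the numerator and the denominator of $\phi$. The Wronski map on the Grassmannian
of pencils is a linear projection of the Pl\"ucker embedding without base
points, so it has finite fibres. Together with $p$, the pencil determines
$\phi$, by the normalization of $q$. So $\beta$ has finite fibres. Since $\W$
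and $\M$ have the same dimension, there is a non-empty Zariski open set
$\M^\circ\subset\M$ over which $\beta$ is a finite unramified covering. Its total
space $\W^\circ$ is connected.

\emph{Step 2.} Consider one of the hyperplanes $p(x)=p(y)$. It is defined over
$\mathbb{R}$. Choose a general line $t\mapsto p_t$ with a real parametrization
that crosses it at $t=0$. For small $\varepsilon$, the punctured disc
$0<|t|<\varepsilon$ lies in $\M^\circ$, and a loop around $0$ is a meridian of
the hyperplane. We claim that this meridian acts trivially on the fibre of
$\W^\circ\to\M^\circ$.

A component of the preimage of the punctured disc is a punctured disc with a
coordinate $s$ such that $t=s^r$. It gives a holomorphic family $\phi_s$ of
rational functions. If $s^r$ is real, then the critical points of $\phi_s$ are
real, and $\phi_s$ takes the values $0,1,\infty$ at real points. By Proposition
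\ref{pEG}, $\phi_s$ has real coefficients.

Put $\zeta=e^{2\pi\sqrt{-1}/r}$, and let a bar over a function denote conjugation
of its coefficients. The holomorphic families $\phi_s$ and
$\overline{\phi_{\bar s}}$ agree on the real axis. The holomorphic families
$\phi_s$ and $\overline{\phi_{\zeta\bar s}}$ agree on the ray $\arg s=\pi/r$. So
all three families are equal, and $\phi_{\zeta s}=\phi_s$. Thus $s$ and
$\zeta s$ give the same point of $\W$. This forces $r=1$ and proves the claim.

\emph{Step 3.} The map $\pi_1(\M^\circ)\to\pi_1(\M)$ is surjective. Therefore the
fibre of $\W^\circ\to\M^\circ$, which is $\pi_1(\M^\circ)/\pi_1(\W^\circ)$, maps
equivariantly onto $\pi_1(\M)/\beta_*\pi_1(\W)$. By Step 2, a meridian of each
hyperplane acts trivially on the latter set. These meridians normally generate
$\pi_1(\M)$, so the set is a single point.
\end{proof}

\begin{eg}\label{seven}
Maps with the same portrait need not be Galois conjugate. The following example
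is due to Buff (\cite{Buf}). The critical point $0$ of $az^7+1$ has period $3$
exactly when $a$ is a root of $R(a)=a(a+1)^7+1$. A primitive cube root of unity
$\omega$ is a root, because $\omega+1=-\omega^2$. The coefficient of $a^7$ shows
that $R(a)\neq(a^2+a+1)^4$, so $R$ has a root $\omega'$ that is not conjugate to
$\omega$. The number $a$ is an invariant of the affine conjugacy class of
$az^7+1$. Hence no Galois conjugate of $\omega z^7+1$ is affinely conjugate to
$\omega'z^7+1$.
\end{eg}

\section{Topological lemmas}\label{sTop}

Let $\F$ be the set of all Thurston maps with postcritical set $P$ and the fixed
portrait. For $f\in\F$, let $L_f\subset\Gamma\times\Gamma$ be the set of the
classes of the pairs $(a,b)$ of elements of $\Homeo(S,P)$ such that
\[
a\circ f=f\circ b .
\]
It is a subgroup. We first translate Lemma \ref{hurwitz} into these terms.

\begin{lem}\label{lift}
\begin{enumerate}
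\item For any $f,g\in\F$, there are $h,h'\in\Homeo(S,P)$ with
$g=h\circ f\circ h'$.
\item For any $f\in\F$, the group $L_f$ projects onto the second factor.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a homeomorphism $u\colon S\to\PP$ with $q=u|_P\in\M$. Pulling back the
complex structure by $u\circ f$ and uniformizing, we obtain a homeomorphism $u'$
with $p=u'|_P\in\M$ and a rational function $\phi$ with $u\circ f=\phi\circ u'$.
Then $(p,q,\phi)$ is a point of $\W$.

Let $(p_t,q_t,\phi_t)$, $0\leq t\leq 1$, be a path in $\W$ starting there. Extend
$q_t$ to an isotopy $u_t$ with $u_0=u$. The branched coverings
$u_t^{-1}\circ\phi_t$ have their critical values in the fixed set $P$. By
homotopy lifting, there is an isotopy $u'_t$ with
\[
u'_0=u',\qquad u_t\circ f=\phi_t\circ u'_t,\qquad u'_t|_P=p_t .
\]

(1) Associate $v,v'$ and a point of $\W$ with $g$ in the same way. Since $\W$ is
connected, we may let the path end at this point. Then
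$g=(v^{-1}u_1)\circ f\circ({u'_1}^{-1}v')$.

(2) If the path is a loop, then $a=u^{-1}u_1$ and $b={u'}^{-1}u'_1$ satisfy
$a\circ f=f\circ b$. The class of $b$ corresponds to the loop $p_t$ under the
identification of $\pi_1(\M)$ with $\Gamma$. By Lemma \ref{hurwitz}, every
element of $\Gamma$ arises in this way.
\end{proof}

We say that a normal subgroup $K$ of $\Gamma$ is \emph{stable} if
\[
a\in K\iff b\in K\qquad\text{for all }(a,b)\in L_f .
\]
If $g=h\circ f\circ h'$, then $L_g$ consists of the pairs
$(hah^{-1},{h'}^{-1}bh')$ with $(a,b)\in L_f$. So by Lemma \ref{lift} (1),
stability does not depend on the choice of $f\in\F$. This allows us to choose a
convenient map for each Dehn twist.

\begin{lem}\label{twist}
Suppose that the portrait is critically periodic and $|P|\geq4$. Let $x,y\in P$
be distinct. For suitable representatives of the conjugacy classes of the
twists, the following hold.
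\begin{enumerate}
\item If $d_x+d_y\leq d$, then $(T_{\theta x,\theta y},1)\in L_f$ for some
$f\in\F$.
\item We have $(T_{\theta x,\theta y}^{\,e},T_{xy})\in L_f$ for some $f\in\F$
and some $e\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases we construct a branched covering of spheres of degree $d$, with
points $z_v$ $(v\in P)$ that have local degrees $d_v$ and distinct images. We
then identify the source with $S$ so that $z_v=v$, and the target with $S$ so
that the image of $z_v$ is $\theta v$. This gives an element $f$ of $\F$.

(1) Take $\phi$ as in Lemma \ref{exist} (2), and let $D$ be a small disc around
$\phi(z_x)=\phi(z_y)$. The points $z_x$ and $z_y$ lie in different components of
$\phi^{-1}(D)$. On the component containing $z_x$, postcompose $\phi$ with a
homeomorphism of $D$ that fixes $\partial D$ and moves the centre. The two
images are now distinct.

Every component of the preimage of $D$ is a disc with at most one marked point,
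and with no critical point other than this one. The twist along $\partial D$,
supported in $D$, therefore lifts to a homeomorphism of each component that
fixes the boundary and the marked point. By the Alexander trick, the lift is
trivial in $\Gamma$.

(2) Put
\[
s=\max(0,\ d_x+d_y-d-1),\qquad e=d_x+d_y-1-2s .
\]
Since $d_x,d_y\leq d$, we have $s\leq\min(d_x,d_y)-1$. Hence $e\geq1$ and
$d_x,d_y\leq e+s$. By Lemma \ref{exist} (1), there is a rational function
$\phi_1$ of degree $e+s$ with local degrees $d_x,d_y,e$ at three points with
distinct images.

There is also a rational function $\phi_0$ of degree $d-s$ with local degrees
$e$ and $d_v$ $(v\neq x,y)$ at points with distinct images. Indeed,
\[
(e-1)+\sum_{v\neq x,y}(d_v-1)=2(d-s)-2 .
\]
If $s=0$, then $e\leq d$. If $s>0$, then $e=d-s$, and the displayed equality
gives $d_v\leq d-s$. So Lemma \ref{exist} (1) applies.

Cut a sphere along a circle $c$ into two discs $D_0$ and $D_1$. For $j=0,1$,
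remove from the target of $\phi_j$ a small open disc around the image of the
chosen point of local degree $e$, and identify the remainder with $D_j$. We
obtain branched coverings $A_j\to D_j$ by planar surfaces. Each $A_j$ has a
distinguished boundary circle of degree $e$. The other boundary circles have
degree $1$; there are $s$ of them for $A_1$ and $d-s-e$ of them for $A_0$.

Glue the two distinguished circles together, compatibly with the maps, and call
the resulting circle $c'$. Cap each remaining boundary circle of $A_j$ with a
copy of $D_{1-j}$. The result is a branched covering of spheres of degree $d$.
The circle $c'$ separates $z_x,z_y\in A_1$ from the other marked points, which
lie in $A_0$. The $e$-th power of the twist along $c$ lifts to the product of
the twist along $c'$ and of twists along the other components of the preimage of
$c$. These other components bound discs without marked points, so their twists
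are trivial.
\end{proof}

\begin{lem}\label{periodic}
If the portrait is critically periodic and not balanced, then $\Gamma$ is the
only stable normal subgroup.
\end{lem}

\begin{proof}
We may assume $|P|\geq4$, since otherwise $\Gamma$ is trivial. Let $K$ be stable,
and let $\B$ be the set of the pairs $\{x,y\}$ with $T_{xy}\notin K$.

Suppose $\{x,y\}\in\B$. Lemma \ref{twist} (2) gives
$\{\theta x,\theta y\}\in\B$, and then Lemma \ref{twist} (1) gives
$(d_x-1)+(d_y-1)\geq d-1$. The same inequality therefore holds for every pair in
the $\theta$-orbit of $\{x,y\}$. Averaging over a period, we obtain
\begin{equation}\label{heavy}
\mu_x+\mu_y\geq d-1\qquad\text{for all }\{x,y\}\in\B .
\end{equation}

Suppose $|P|\geq5$. By \eqref{mu} and \eqref{heavy}, no two pairs in $\B$ are
disjoint. So either all of them have a common point, or they are the three sides
of a triangle. In both cases there is a point of $P$ that is avoided by at most
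one pair in $\B$. By $(\ast)$, we have $K=\Gamma$.

Suppose that $P=\{1,2,3,4\}$. Complementary pairs define the same twists, so
$\B$ is closed under taking complements. Assume that two of the three pairs
avoiding $4$ belong to $\B$, say $\{1,2\}$ and $\{1,3\}$. Then \eqref{mu} and
\eqref{heavy} give
\[
\mu_1+\mu_2=\mu_3+\mu_4=\mu_1+\mu_3=\mu_2+\mu_4=d-1 .
\]
Hence $\mu_2=\mu_3$ and $\mu_1=\mu_4$, and the portrait is balanced, contrary to
the assumption. So $(\ast)$ again gives $K=\Gamma$.
\end{proof}

\begin{lem}\label{quadratic}
If the portrait is quadratic of a type $(k,m)$ other than $(1,2)$, $(2,1)$,
$(2,2)$, then $\Gamma$ is the only stable normal subgroup.
\end{lem}

\begin{proof}
For the type $(1,1)$ the group $\Gamma$ is trivial. In the other cases, let $K$
be stable, and let $\B$ be the set of the pairs in $\{1,\dots,n\}$ with
$T_{xy}\notin K$. By $(\ast)$, it suffices to show that $\B$ is empty.

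An element of $\F$ is obtained from the double covering branched over $1$ and
$\infty$ by choosing, for each $x\leq n$, a preimage of $\theta x$ to be called
$x$. The only constraint is that $k$ and $n$ are the two preimages of $k+1$. We
derive three rules.
\begin{enumerate}
\item[(a)] If $\theta x\neq\theta y$, then $\{x,y\}\in\B$ if and only if
$\{\theta x,\theta y\}\in\B$. Indeed, a disc meeting $P$ in
$\{\theta x,\theta y\}$ has two preimage discs, and we may choose $x$ and $y$ in
the same one. The other contains at most one marked point. So
$T_{\theta x,\theta y}$ lifts to $T_{xy}$.
\item[(b)] A pair disjoint from $\{1,k+1\}$ is not in $\B$. Indeed, each of its
points has only one marked preimage, and we may choose these in different
preimage discs. The twist then lifts to the trivial class.
\item[(c)] If $\{1,k+1\}\notin\B$, then $\{k,n\}\notin\B$. Indeed, the preimage
of a disc meeting $P$ in $\{1,k+1\}$ is a disc meeting $P$ in $\{k,n\}$. So
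$T_{1,k+1}^2$ lifts to $T_{kn}$.
\end{enumerate}

Call $\pm(y-x)\bmod m$ the \emph{gap} of the pair $\{x,y\}$. Under iteration of
$\theta$, a pair of gap $0$ reaches $\{k,n\}$ just before its two points merge.
A pair of non-zero gap enters the cycle, and the pairs in the cycle with a given
gap form a single $\theta$-orbit. By (a), membership in $\B$ therefore depends
only on the gap.

Suppose $m\geq3$. Each non-zero gap is represented by a pair in the cycle that
avoids $k+1$, so it is excluded by (b). If $k\geq2$, the gap $0$ is excluded by
applying (b) to $\{k,n\}$. If $k=1$, it is excluded by (c), because $\{1,2\}$
has non-zero gap.

In the remaining cases, $m\leq2$ and $k\geq3$. By (b), the pair $\{2,3\}$ is not
in $\B$. This settles the case $m=1$. If $m=2$, it excludes the gap $1$, and the
gap $0$ is excluded by applying (b) to $\{k,n\}$.
\end{proof}

The last two lemmas relate the finite quotients of $\Gamma$ to profinite
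conjugacy.

\begin{lem}\label{limit}
Let $f,g\in\F$. Suppose that every subgroup of finite index in $\Gamma$ contains
an element $\nu$ with $\nu\circ f\sim g$. Then $f$ and $g$ are profinitely
conjugate.
\end{lem}

\begin{proof}
Write $\Pi=\Pi_f=\Pi_g=\wh{\pi}_1(U)$. Choose characteristic open subgroups
$J_1\supset J_2\supset\cdots$ of $\Pi$ with trivial intersection. Let $X_r$ be
the set of the quadruples $(\Phi,\Phi',c_1,c_2)$ such that:
\begin{itemize}
\item $\Phi$ is an automorphism of $\Pi$ that sends a small loop around each
point of $P$ to a conjugate of itself;
\item $\Phi'\colon\Pi'_f\to\Pi'_g$ is an isomorphism;
\item the two equalities \eqref{conj} hold modulo $J_r$, up to conjugation by
the elements $c_1$ and $c_2$ of $\Pi$ respectively.
\end{itemize}
The isomorphisms between two finitely generated profinite groups form a compact
space (\cite[Section 4.4]{RZ}), and the conditions above are closed. So the sets
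$X_r$ form a decreasing sequence of compact sets.

We show that $X_r$ is non-empty. The kernel of $\Gamma\to\Out(\Pi/J_r)$ has
finite index. Hence there are $\nu,u,u'\in\Homeo(S,P)$ such that $\nu$ acts on
$\Pi/J_r$ by an inner automorphism, $u$ is isotopic to $u'$, and
$u\circ\nu\circ f=g\circ u'$. The last equality shows that $u'$ maps $U'_f$ onto
$U'_g$. Let $\Phi$ be induced by $u|_U$, and let $\Phi'$ be induced by
$u'|_{U'_f}$. Up to inner automorphisms, we have
$\Phi\circ i_*=i_*\circ\Phi'$ and $\Phi\circ\nu_*\circ f_*=g_*\circ\Phi'$. Since
$\nu_*$ is inner modulo $J_r$, we obtain a point of $X_r$.

By compactness, the sets $X_r$ have a common point. It is a profinite conjugacy.
\end{proof}

\begin{lem}\label{converse}
Profinitely conjugate Thurston maps have isomorphic portraits. They also have
isomorphic profinite geometric iterated monodromy groups, as groups acting on
rooted trees.
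\end{lem}

\begin{proof}
Since $|P|\geq3$, inertia subgroups of $\Pi_f$ at distinct points of $P$ have
infinite images with trivial intersection in the abelianization. So the
conjugacy classes of inertia subgroups correspond to the points of $P$.

The map $f_*$ is injective and its image has index $d$. The inertia subgroups of
$\Pi'_f$ are the preimages under $f_*$ of those of $\Pi_f$, so $\Phi'$ respects
them. Let $I$ be an inertia subgroup of $\Pi'_f$ at a point $x\in f^{-1}(P)$.
Then $i_*(I)$ is an inertia subgroup at $x$ if $x\in P$, and is trivial
otherwise. Moreover, $f_*(I)$ lies in an inertia subgroup at $f(x)$, with index
equal to the local degree of $f$ at $x$. Thus the portrait is determined by the
pair $(i_*,f_*)$ and the inertia subgroups.

Consider the functor on finite coverings of $U$ that first restricts a covering
to $U'_f$ and then composes it with $f$. On finite $\Pi_f$-sets, it is
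restriction along $i_*$ followed by induction along $f_*$. So it is preserved by
a profinite conjugacy, up to isomorphism. Applying it repeatedly to the morphism
$f\colon U'_f\to U$ of coverings of $U$, we obtain the tower
$\cdots\to f^{-2}(U)\to f^{-1}(U)\to U$. The fibre of this tower is the tree of
preimages, and the second assertion follows.
\end{proof}

\section{Proofs of the theorems}\label{sPrf}

\begin{proof}[Proof of Theorem \ref{dense}]
Let $N$ be a normal subgroup of finite index in $\Gamma$. It suffices to find
$\nu\in N$ with $\nu\circ f\sim g$. Indeed, applying this to $\tau\circ f$ in
place of $f$, we obtain a suitable element in any coset $N\tau$.

By Lemma \ref{lift} (1), we have $g=h\circ f\circ h'$. Put $\sigma=h'h$ and
$g_0=\sigma\circ f=h'\circ g\circ{h'}^{-1}$, so that $g_0\sim g$. Let $H$ be the
image of $L_{g_0}$ in $Q\times Q$, where $Q=\Gamma/N$. By Lemma \ref{lift} (2),
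it projects onto the second factor. If a normal subgroup of $Q$ has the property
in Lemma \ref{finite}, then its preimage in $\Gamma$ is stable. By Lemma
\ref{periodic} or Lemma \ref{quadratic}, that subgroup is $Q$.

Lemma \ref{finite} now gives $a,b\in\Homeo(S,P)$ such that
$a\circ g_0=g_0\circ b$ and the class of $ba^{-1}$ lies in $\sigma^{-1}N$. The
class of $\nu=ba^{-1}\sigma$ lies in $N$, and
\[
\nu\circ f=ba^{-1}\circ g_0=b\circ g_0\circ b^{-1}\sim g .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Profinitely conjugate maps have isomorphic portraits by Lemma \ref{converse}.
Conversely, suppose that the portraits are isomorphic. After conjugating $g$ by a
homeomorphism, we may assume that they are equal. Theorem \ref{dense} and Lemma
\ref{limit} then give the assertion, except for quadratic polynomials of the
types $(1,2)$, $(2,1)$, $(2,2)$.

Let $c_1=c,\ c_2=c^2+c,\ \dots$ be the orbit of the critical value of $z^2+c$. A
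polynomial of type $(k,m)$ satisfies $c_k+c_{k+m}=0$, and we compute
\begin{align*}
c_1+c_3&=c\,(c+2)(c^2+1),\\
c_2+c_3&=c\,(c^3+2c^2+2c+2),\\
c_2+c_4&=c\,(c+1)(c^3+2c^2+2c+2)(c^3+c^2-c+1).
\end{align*}
The parameters $0$ and $-1$ are critically periodic, and $-2$ has type $(1,1)$.
The roots of $c^3+2c^2+2c+2$ satisfy $c_3=c_4$, so they are not of type $(2,2)$.
Hence the parameters of the three types are roots of $c^2+1$, of
$c^3+2c^2+2c+2$, and of $c^3+c^2-c+1$ respectively. These polynomials are
irreducible over $\Q$. So two parameters of the same type are Galois conjugate,
and the corresponding maps are profinitely conjugate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assertion (1) follows from Theorem \ref{main} and Lemma \ref{converse}. For (2),
apply Theorem \ref{main} to the two polynomials in Example \ref{seven}.

For (3), we use the theorem of Rees, Shishikura, and Tan (\cite{Tan}): the formal
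mating of two critically periodic quadratic polynomials is equivalent to a
rational map if and only if they do not lie in complex conjugate limbs of the
Mandelbrot set. Thus the mating of the rabbit with itself is equivalent to a
rational map, while the mating of the rabbit with the corabbit is not. In both
portraits there are two critical cycles of length $3$, so $|P|=6$ and Theorem
\ref{main} applies.
\end{proof}

For quadratic polynomials with periodic critical point, Theorem \ref{main} is
what the irreducibility of the Gleason polynomials predicts. It shows that no
invariant of the profinite biset can refute that conjecture. It does not prove
the conjecture, since by Corollary \ref{cor} (2) profinite conjugacy is in
general weaker than Galois conjugacy. Theorem \ref{dense} is not a consequence
of Galois conjugacy either: the maps $z^2+i$ and $z^2-i$ are Galois conjugate,
and yet their classes are separated in a finite quotient of $\Gamma$.

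We have not treated the balanced portraits, nor maps with strictly preperiodic
critical points other than quadratic topological polynomials. For such maps, the
formula in the proof of Lemma \ref{finite} still counts the orbits in each
finite quotient, but non-trivial representations may contribute to it.

\end{document}
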